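\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{orn}{Ornstein's theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sH}{\mathrm{H}}

\begin{document}

\title[A short proof of the isomorphism theorem]{A short proof of the isomorphism theorem for Bernoulli shifts over countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernoulli shift, Ornstein group, Shannon entropy, marker, finitary isomorphism}
\subjclass[2020]{37A35}

\begin{abstract}
We give a short proof of Seward's theorem that, over any countably infinite group, base spaces of equal Shannon entropy define isomorphic Bernoulli shifts. We erase a sparse set of labels, recode the erased labels as an independent Bernoulli shift, and use that shift to relocate the blanks. The one substantial input is Ornstein's theorem for $\Z$. The proof needs no finite subgroups and no entropy estimates, and it treats all non-trivial base spaces alike. For finite base spaces it yields finitary isomorphisms.
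\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group. A standard probability space $(L,\lambda)$ is the \emph{base} of the \emph{Bernoulli shift} $G \acts (L^G,\lambda^G)$, in which $G$ acts by $(g\cdot x)(t) = x(g^{-1}t)$. We call $x(t)$ the \emph{label} at the \emph{site} $t \in G$. The Shannon entropy of the base is
$$\sH(\lambda) = -\sum_{\ell\in L}\lambda(\ell)\log\lambda(\ell)$$
when $\lambda$ is purely atomic, and is $\infty$ otherwise.

For $G=\Z$, Kolmogorov showed that the base entropy is an invariant of the shift \cite{Ko58}. This is now known for all sofic groups \cite{B10,KL11}. Our subject is the opposite implication, whose starting point is the following result \cite{Or70a,Or70b}.

\begin{orn}
If $(L,\lambda)$ and $(K,\kappa)$ are standard probability spaces with $\sH(\lambda)=\sH(\kappa)\in[0,\infty]$, then there is a shift-equivariant isomorphism $\zeta:(L^\Z,\lambda^\Z)\to(K^\Z,\kappa^\Z)$.
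\end{orn}

Stepin carried this over to groups with an element of infinite order \cite{St75}, and Ornstein and Weiss proved it for infinite amenable groups \cite{OW87}. Bowen reached all countably infinite groups, provided that neither base consists of two atoms \cite{B12}. Seward removed that proviso \cite{Se}.

\begin{thm}[Seward]\label{thm:main}
For every countably infinite group $G$ and all standard probability spaces $(L,\lambda)$ and $(K,\kappa)$ with $\sH(\lambda)=\sH(\kappa)$, there is a $G$-equivariant isomorphism from $(L^G,\lambda^G)$ to $(K^G,\kappa^G)$.
\end{thm}

We give a simpler deduction of Theorem \ref{thm:main} from Ornstein's theorem. It is known that labels are easy to recode in the presence of an independent Bernoulli shift $C$, because $C$ can arrange the sites into copies of $\Z$. Our idea is to borrow $C$ from $L^G$ itself. We erase the labels at some of the sites marked by a fixed finite pattern, and we recode the erased labels as $C$. The surviving labels are not i.i.d., since the positions of the blanks carry information about them. Two moves repair this. First we move the blanks to marked sites lying well away from a set $U$ chosen by $C$. Then we move them onto $U$. Now the positions of the blanks depend on $C$ alone, so the surviving labels are i.i.d.\ given $C$, and we can recode them as we please.

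A map between topological measure spaces is \emph{finitary} if its restriction to some conull set is continuous. A \emph{finitary isomorphism} is an isomorphism that is finitary in both directions. Keane and Smorodinsky proved that for finite $L$ and $K$ the map $\zeta$ above can be taken to be a finitary isomorphism \cite{KS79}. With their map as input, the same construction recovers the second theorem of \cite{Se}.

\begin{thm}[Seward]\label{thm:fin}
When $L$ and $K$ are finite, the isomorphism in Theorem \ref{thm:main} can be taken to be a finitary isomorphism.
\end{thm}

\subsection*{Outline}
Section \ref{sec:relabel} proves the recoding principle, and Section \ref{sec:erase} explains how labels are erased and blanks are moved. Theorems \ref{thm:main} and \ref{thm:fin} are proved in Sections \ref{sec:iso} and \ref{sec:fin}. Section \ref{sec:discuss} compares the argument with its predecessors and records what it takes from them.

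\section{Recoding over an ergodic action}\label{sec:relabel}

All actions preserve a standard probability measure, which we denote by $\Pr$ whatever the space. Sets and maps are Borel, and $\cong$ means isomorphism of $G$-actions modulo null sets.

Given an action $G\acts Y$, we view a set $A\subseteq Y$ as the random set of sites
$$A_y=\{t\in G : t^{-1}\cdot y\in A\}.$$
Thus $A_{g\cdot y}=gA_y$, and each site lies in $A_y$ with probability $\Pr(A)$. A \emph{matching} from $A$ to $B$ is a Borel family of bijections $\phi_y:A_y\to B_y$, defined on an invariant conull set of $y$, such that $\phi_{g\cdot y}(gt)=g\phi_y(t)$. If a matching exists, then by invariance of the measure
\begin{equation}\label{eq:mtp}
\Pr(A)=\sum_{g\in G}\Pr\big(\phi_y(1_G)=g\big)=\sum_{g\in G}\Pr\big(\phi_y(g^{-1})=1_G\big)=\Pr(B).
\end{equation}

The next lemma is standard. We include its proof, which does not require the action to be free.

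\begin{lem}\label{lem:match}
Let $G\acts Y$ be ergodic and non-atomic, and let $A,B\subseteq Y$.
\begin{enumerate}
\item[\rm (i)] If $\Pr(A)=\Pr(B)$, then there is a matching from $A$ to $B$.
\item[\rm (ii)] There is a matching $\tau$ from $A$ to $A$ such that $\tau_y$ has no finite orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Enumerate $G$ as $g_1,g_2,\ldots$. At stage $n$, send each unmatched $t\in A_y$ to $tg_n$ if $tg_n$ lies in $B_y$ and has not yet been used as an image. No conflicts arise, as $t\mapsto tg_n$ is injective. The sites left over at the end form $A'_y$ and $B'_y$ for some $A'\subseteq A$ and $B'\subseteq B$, and \eqref{eq:mtp} gives $\Pr(A')=\Pr(B')$. By construction $A'_y$ and $B'_y$ are never both non-empty. Ergodicity therefore forces $\Pr(A')=\Pr(B')=0$.

(ii). Choose $A=A^0\supseteq A^1\supseteq\cdots$ with $\Pr(A^n)=2^{-n}\Pr(A)$, and choose matchings $\phi^n$ from $A^{n+1}$ to $A^n\setminus A^{n+1}$. At stage $n\geq 0$ we will have divided $A_y$ into directed paths of $2^n$ sites, whose first sites form $A^n_y$. To reach stage $n+1$, draw an edge for each $t\in A^{n+1}_y$ from the last site of the path starting at $t$ to the site $\phi^n_y(t)$. A given site is the first site of a path at stage $n$ with probability $2^{-n}\Pr(A)$. By \eqref{eq:mtp}, it is a last site with the same probability. So almost surely every site of $A_y$ eventually has a predecessor and a successor. No cycle is ever formed. Let $\tau_y$ be the successor map.
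\end{proof}

For $A\subseteq Y$ and a base $(L,\lambda)$, let $Y[A,\lambda]$ be the following extension of $Y$. Sample $y\in Y$, give the sites of $A_y$ independent labels of law $\lambda$, and put a blank symbol $*\notin L$ at all other sites. This defines a measure on $Y\times(L\cup\{*\})^G$ that is invariant under the diagonal action. For example, $Y[Y,\lambda]=Y\times L^G$.

\begin{prop}\label{prop:recode}
Let $G\acts Y$ be ergodic and non-atomic, and let $A,B\subseteq Y$ have positive measures whose ratio is rational. If $\Pr(A)\sH(\lambda)=\Pr(B)\sH(\kappa)$, then $Y[A,\lambda]\cong Y[B,\kappa]$.
\end{prop}

\begin{proof}
Suppose first that $A=B$, so that $\sH(\lambda)=\sH(\kappa)$. Take $\zeta$ from Ornstein's theorem and $\tau$ from Lemma \ref{lem:match}(ii). Send $(y,x)$ to $(y,x')$, where
\begin{equation}\label{eq:code}
x'(t)=\zeta\Big(\big(x(\tau_y^n(t))\big)_{n\in\Z}\Big)(0)\qquad(t\in A_y).
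\end{equation}
This map is equivariant because $\tau$ is. Since $\zeta$ commutes with the shift, for fixed $y$ the map just applies $\zeta$ to the labels along each orbit of $\tau_y$, with any choice of origin in that orbit. Hence it carries $\lambda^{A_y}$ to $\kappa^{A_y}$, and the same formula with $\zeta^{-1}$ inverts it.

In general, choose $D\subseteq Y$ and positive integers $p,q$ with $\Pr(A)=p\Pr(D)$ and $\Pr(B)=q\Pr(D)$. Cut $A$ into $p$ pieces of equal measure and match $D$ to each piece. Collecting at each site of $D_y$ the labels of its $p$ partners gives $Y[A,\lambda]\cong Y[D,\lambda^p]$. Likewise $Y[B,\kappa]\cong Y[D,\kappa^q]$. As $\sH(\lambda^p)=p\sH(\lambda)=q\sH(\kappa)=\sH(\kappa^q)$, the first case applies.
\end{proof}

\section{Erasable sets}\label{sec:erase}

Write $X=(L^G,\lambda^G)$. Let $C$ be another Bernoulli shift over $G$, possibly a single point, and put $W=C\times X$.

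\begin{defn}
Let $T\subseteq W$. A \emph{$T$-modification} of $w=(c,x)$ is a point $w'=(c,x')$ such that $x'$ agrees with $x$ outside $T_w$. We call $T$ \emph{erasable} if $T_w\subseteq T_{w'}$ for every $w\in W$ and every $T$-modification $w'$ of $w$.
\end{defn}

The inclusion $T_w\subseteq T_{w'}$ makes $w$ a $T$-modification of $w'$. So for erasable $T$ we in fact have $T_w=T_{w'}$.

Let $e_T$ be the equivariant map that takes $w=(c,x)$, keeps $c$, and overwrites $x$ with $*$ on $T_w$. Let $W/T$ denote the resulting factor of $W$. A subset of $W$ is \emph{visible in $W/T$} if it is the preimage of a Borel set under $e_T$, and we then regard it as a subset of $W/T$ too. The set $T$ is visible, as is every set that depends only on $c$.

\begin{lem}\label{lem:erase}
Let $T\subseteq W$ be erasable, with $0<\Pr(T)<1$.
\begin{enumerate}
\item[\rm (i)] The action on $W/T$ is ergodic and non-atomic.
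\item[\rm (ii)] $W\cong(W/T)[T,\lambda]$.
\item[\rm (iii)] If $A\subseteq T$ is visible in $W/T$, then $A$ is erasable and $W/A\cong(W/T)[T\setminus A,\lambda]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). As a factor of a Bernoulli shift, $W/T$ is mixing, and hence ergodic. If a singleton $E$ has positive measure, then $\Pr(g\cdot E\cap E)\in\{0,\Pr(E)\}$ tends to $\Pr(E)^2$ as $g\to\infty$, so $\Pr(E)=1$. This is impossible because $T$ is visible and $0<\Pr(T)<1$.

(ii). We must show that, given $e_T(w)$, the erased labels are independent with law $\lambda$. Sample $w=(c,x)\in W$ and an independent $x'\in X$. Let $x''$ equal $x'$ on $T_w$ and $x$ elsewhere, and put $w''=(c,x'')$. Then $e_T(w'')=e_T(w)$, and given this point the erased labels of $w''$ are independent with law $\lambda$. So it suffices to show that $w''$ has the same law as $w$.

For a site $t$, let $\sigma_t$ be the map on triples $(c,x,x')$ that swaps $x(t)$ and $x'(t)$ if $t\in T_{(c,x)}$ and does nothing otherwise. By erasability, the event $t\in T_{(c,x)}$ does not depend on the coordinate $x(t)$, so $\sigma_t$ preserves the product measure. Also by erasability, $\sigma_t$ does not change $T_{(c,x)}$. Hence, for finite $E\subseteq G$, the composition of the $\sigma_t$ with $t\in E$ preserves the measure, fixes $c$, and turns $x|_E$ into $x''|_E$. Thus $(c,x''|_E)$ and $(c,x|_E)$ have the same law for every finite $E$, as required.

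(iii). An $A$-modification is a $T$-modification. It therefore changes neither $e_T(w)$ nor $A_w$, which is a function of $e_T(w)$. So $A$ is erasable. Moreover, $e_T(w)$ can be computed from $e_A(w)$ by filling the blanks with any fixed label and applying $e_T$. It follows that $e_A(w)$ and the pair $(e_T(w),\,x|_{T_w\setminus A_w})$ are equivariant Borel functions of each other. By the proof of (ii), this pair has the law defining $(W/T)[T\setminus A,\lambda]$.
\end{proof}

Consequently, blanks can be moved within an erasable set.

\begin{cor}\label{cor:move}
Let $T\subseteq W$ be erasable and let $A,B\subseteq T$ be visible in $W/T$. If $\Pr(A)=\Pr(B)<\Pr(T)<1$, then $W/A\cong W/B$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:erase} and Proposition \ref{prop:recode},
\[W/A\cong(W/T)[T\setminus A,\lambda]\cong(W/T)[T\setminus B,\lambda]\cong W/B.\qedhere\]
\end{proof}

Finally, we need one erasable set that is defined by a local rule.

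\begin{lem}\label{lem:marker}
Suppose that $\sH(\lambda)>0$. There are a finite set $F\subseteq G$ and a set $S\subseteq X$, depending only on the coordinates in $F$, such that $0<\Pr(S)<1$ and
\begin{equation}\label{eq:window}
tF\cap S_x=\varnothing\qquad\text{for all }x\in X\text{ and }t\in S_x.
\end{equation}
\end{lem}

\begin{proof}
We first find disjoint non-empty finite sets $P,Q\subseteq G$ with
$$P\cup Q\subseteq PQ^{-1}\cup QP^{-1}.$$
If some $s\in G$ has $s^2\neq 1_G$, take $P=\{s\}$ and $Q=\{s^{-1},s^2\}$. Then $Q=PQ^{-1}$ and $s\in QP^{-1}$. Otherwise $G$ is an infinite vector space over the field with two elements. Choose independent $r,s,u \in G$ and take $P=\{r,s,u\}$ and $Q=\{rs,su,rsu\}$. The six elements listed are, in order, $s\cdot rs$, $r\cdot rs$, $s\cdot su$, $u\cdot rsu$, $r\cdot rsu$ and $u\cdot rs$, so they all lie in $PQ=PQ^{-1}$.

Partition $L$ into sets $L_0$ and $L_1$ of positive measure. Put $F=P\cup Q$ and
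$$S=\{x\in X : x(P)\subseteq L_0\text{ and }x(Q)\subseteq L_1\}.$$
Suppose that $t$ and $tf$ both lie in $S_x$, where $f\in F$. For some $p\in P$ and $q\in Q$ we have $fq=p$ or $fp=q$. Then the label at $tfq=tp$, or at $tfp=tq$, lies in both $L_0$ and $L_1$, which is absurd.
\end{proof}

We call $tF$ the \emph{window} of $t$. The labels in this window decide whether $t\in S_x$. By \eqref{eq:window}, changing labels on $S_x$ does not touch the window of any site of $S_x$. Hence $S$ is erasable.

\section{The isomorphism theorem}\label{sec:iso}

We show that every non-trivial Bernoulli shift is a power of any Bernoulli shift with the appropriate base entropy, once the exponent is large.

\begin{thm}\label{thm:power}
Let $(L,\lambda)$ be a standard probability space with $0<\sH(\lambda)\leq\infty$. For every sufficiently large integer $m$ and every standard probability space $(M,\mu)$ with $\sH(\mu)=\sH(\lambda)/m$, we have $(L^G,\lambda^G)\cong(M^G,\mu^G)^m$.
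\end{thm}

\begin{proof}
Let $X=(L^G,\lambda^G)$. Take $F$ and $S$ from Lemma \ref{lem:marker}, put $\delta=\Pr(S)$, and let
$$m>|F|+1+1/\delta.$$
Let $C=(M^G,\mu^G)$ and $W=C\times X$. We identify subsets of $C$ and of $X$ with their preimages in $W$. Both $X/S$ and $C$ are non-atomic, so by the bound on $m$ we can choose
\begin{itemize}
\item a set $S^0\subseteq S$, visible in $X/S$, with $\Pr(S^0)=1/m$;
\item a set $U\subseteq C$ with $\Pr(U)=1/m$;
\item a set $V\subseteq C\setminus(U\cup F\cdot U)$ with $\Pr(V)=1/(m\delta)$.
\end{itemize}
The choice of $V$ ensures that $tF\cap U_c=\varnothing$ whenever $t\in V_c$. Put $S^1=S\cap V\subseteq W$. This set is disjoint from $U$, and $\Pr(S^1)=1/m$ by independence. We verify the four isomorphisms
$$X\;\cong\;W/S^0\;\cong\;W/S^1\;\cong\;W/U\;\cong\;C^m.$$

\emph{Step 1: borrowing $C$.} Apply Lemma \ref{lem:erase} with $X$ in place of $W$. It shows that $S^0$ is erasable, that $Y=X/S^0$ is ergodic and non-atomic, and that $X\cong Y[S^0,\lambda]$. Since $\Pr(S^0)\sH(\lambda)=\sH(\mu)$, Proposition \ref{prop:recode} gives
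$$X\cong Y[S^0,\lambda]\cong Y[Y,\mu]\cong C\times Y=W/S^0.$$

\emph{Step 2: moving the blanks away from $U$.} The set $S$ is erasable in $W$. Its subsets $S^0$ and $S^1$ are visible in $W/S$ and have measure $1/m<\delta$. Corollary \ref{cor:move} gives $W/S^0\cong W/S^1$.

\emph{Step 3: moving the blanks onto $U$.} We claim that $T=S^1\cup U$ is erasable. Let $w'$ be a $T$-modification of $w=(c,x)$. Then $U_{w'}=U_w$ and $V_{w'}=V_w$, since $c$ is unchanged. If $t\in S^1_w$, then its window misses $S^1_w$ by \eqref{eq:window} and misses $U_w$ by the choice of $V$. The labels in this window are thus unchanged, and $t\in S^1_{w'}$. This proves the claim. The sets $U$ and $S^1=T\setminus U$ are visible in $W/T$ and have measure $1/m$, while $\Pr(T)=2/m<1$. Corollary \ref{cor:move} gives $W/S^1\cong W/U$.

\emph{Step 4: recoding the remaining labels.} As $U$ depends only on $c$, the factor $W/U$ is exactly $C[C\setminus U,\lambda]$. We have $\Pr(C\setminus U)\sH(\lambda)=(m-1)\sH(\mu)=\sH(\mu^{m-1})$. By Proposition \ref{prop:recode},
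\[W/U\cong C[C,\mu^{m-1}]\cong C^m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=\sH(\lambda)=\sH(\kappa)$. If $h=0$, both shifts are concentrated on a single point. Otherwise choose $m$ so large that Theorem \ref{thm:power} applies to both bases, and choose $(M,\mu)$ with $\sH(\mu)=h/m$. Both shifts are then isomorphic to $(M^G,\mu^G)^m$.
\end{proof}

\section{The finitary version}\label{sec:fin}

No new construction is needed. We only have to make the choices above with some care.

\begin{proof}[Proof of Theorem \ref{thm:fin}]
The case of zero entropy is trivial. Otherwise, take $M$ finite and take each map $\zeta$ from the Keane--Smorodinsky theorem. Every action in the construction is then given by an invariant measure on $\Sigma^G$ for some finite $\Sigma$. Call a set finitary if its indicator function is. Finitary sets form a $G$-invariant algebra, and a finitary measure-preserving map followed by a finitary map is finitary. Also, any countably many finitary maps on one space are continuous on a common invariant conull set.

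\emph{The choice of sets.} Suppose we must choose a subset of prescribed measure inside a finitary set $A\subseteq\Sigma^G$, where the measure is non-atomic. Fix a continuous injection $f:\Sigma^G\to\mathbb{R}$. Its level sets are null, so $A\cap\{f<r\}$ is finitary and its measure is continuous in $r$. We always choose a set of this form. In particular, $S^0$ is finitary in $X/S$, and $U$ and $V$ are finitary in $C$. In each factor $W/T$ or $X/T$, the set $T$ is clopen, being the event that $1_G$ is blank. It follows that Steps 1--4 apply Proposition \ref{prop:recode} only to finitary sets.

\emph{The maps of Proposition \ref{prop:recode}.} In Lemma \ref{lem:match}(i), whether $t$ is sent to $tg_n$ at stage $n$ depends on the membership of finitely many sites in $A_y$ and $B_y$. Almost surely, each site of these sets is matched at a finite stage. So on an invariant conull set, $\phi_y(t)$ and $\phi_y^{-1}(t)$ are locally constant functions of $y$ where they are defined. In Lemma \ref{lem:match}(ii), each edge is drawn on the basis of finitely many values of such matchings, so the same holds for $\tau_y^n(t)$, $n\in\Z$. Hence collecting labels along matchings is a finitary isomorphism. Furthermore, on the event $t\in A_y$, the sequence $(x(\tau_y^n(t)))_{n\in\Z}$ is a finitary function of $(y,x)$ with law $\lambda^\Z$. So the map \eqref{eq:code} is finitary, and by symmetry so is its inverse.

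\emph{The maps of Lemma \ref{lem:erase}.} The map $(W/T)[T\setminus A,\lambda]\to W/A$ writes labels back into blanks, so it is continuous. Its inverse is finitary provided that $T$ is finitary as a subset of $W/A$. In Step 1 we have $A=\varnothing$, and $T=S^0$ is finitary in $X$ because $e_S$ is continuous. In Step 2, no label is erased in the window of a site of $S_w$. Thus $S_w$ consists of the sites whose windows display the defining pattern of $S$, with no blanks. In Step 3, for the same reason, $S^1_w$ consists of the sites of $V_c$ whose windows display that pattern, while $U_w=U_c$. So $T$ is finitary in each case.

The isomorphism of Theorem \ref{thm:main} is a finite composition of these maps and their inverses, and is therefore a finitary isomorphism.
\end{proof}

\section{A comparison with earlier proofs}\label{sec:discuss}

The only earlier proof of the full Theorem \ref{thm:main} that we know of is Seward's \cite{Se}, which builds on Bowen's \cite{B12}. Meyerovitch and Spinka later proved a finitary isomorphism theorem for a broad class of permutation groups \cite{MS}, but like Bowen they exclude two-atom bases.

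Bowen and Seward both link the two given bases by a chain of auxiliary bases, chosen so that consecutive shifts have an explicit common factor. This device comes from \cite{KS79}. Bowen's common factors arise from non-trivial common quotients of the bases, and a two-atom base has no non-trivial proper quotient. Seward's arise from patterns on the cosets of a finite subgroup, and those patterns must have exactly the same probabilities under two bases of equal entropy. He arranges this through an analytic entropy estimate \cite[Lem.~2.5]{Se}, for which he takes the subgroup to have at least five elements. To find such a subgroup he uses the theorem that a group whose elements all have order at most four is locally finite \cite[Lem.~3.1]{Se}. Groups containing $\Z$ are handled separately by Stepin's argument. The common factor is then shown to be essentially free, so that a distinguished site can be selected in each coset to be recoded.

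None of these steps occurs here. Our marker set $S$ is chosen for one base at a time, and its measure need not agree with that of anything in the other shift. This is why there is no chain of bases and no entropy estimate. The group theory is reduced to the two explicit choices of $P$ and $Q$ in Lemma \ref{lem:marker}. Freeness is never needed, since we match sites rather than points of an orbit. Two-atom bases and bases of infinite entropy require no separate treatment. We also do not use Bowen's theorem, or the relative isomorphism theorem of Thouvenot on which it rests. Like \cite{Se}, we do rely on Ornstein's theorem for $\Z$, and on the Keane--Smorodinsky theorem for the finitary statement.

Several of our ingredients are inherited, and we claim no novelty for Section \ref{sec:relabel}. Lemma \ref{lem:match} consists of the usual exhaustion and cutting-and-stacking arguments. Applying an isomorphism theorem for $\Z$ along lines chosen by a factor is the method of \cite{B12}, where the use of the full group of a factor is traced to Rudolph and Weiss \cite{RW00}. The same method is used in \cite{Se} and \cite{MS}. Bowen, Hoff and Ioana study isomorphisms and compressions of Bernoulli extensions of equivalence relations \cite[\S3]{BHI}, and Proposition \ref{prop:recode} is a version of their results for group actions. Conditioning on the occurrences of a pattern belongs to the marker method of \cite{KS79}. Over $\Z$, extracting independent randomness at marked places and spreading it to all sites is a familiar technique; see Kalikow and Weiss \cite{KW92} and Kosloff and Soo \cite{KoS}. The general plan of adjoining an auxiliary system and later removing it also appears, for $\Z$ and by different means, in recent work of Nicoara and Popa \cite{NP}.

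What we believe to be new is the relocation of the blanks in Steps 2 and 3, together with the pattern of Lemma \ref{lem:marker} that makes it available in every infinite group. The relocation takes two moves because $S^0\cup U$ need not be erasable: a site of $U$ may lie in the window of a site of $S^0$. The intermediate set $S^1$ shares an erasable superset with each of $S^0$ and $U$.

\end{document}
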